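# The support problem for dynamical sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(t),g(t)$ be rational functions over a number field with $2\le\deg g\le\deg f$, and let $x_{n+1}=f(x_n)$ and $y_{n+1}=g(y_n)$ be sequences that are not eventually periodic. Suppose that, modulo each power of all but finitely many primes, the second sequence takes no more values than the first. We show that then $y_n=\sigma(x_n)$ for a rational function $\sigma$ satisfying $\sigma\circ f=g\circ\sigma$. Hence the sizes of an infinite orbit modulo prime powers determine both the map and the starting point, up to a change of coordinates. This answers a dynamical form of Erdős's support problem. If a weak form of the $abc$-conjecture holds, then prime moduli are enough.

## 1. Introduction

Let $\{x_n\}_{n\ge0}$ be a sequence in a number field $K$. Its *size* modulo an ideal $\mathfrak n$, written $\rho_x(\mathfrak n)$, is the number of residue classes that it meets in $\mathbb P^1(\mathcal O_K/\mathfrak n)$. For example, the size of the geometric progression $\{a^n\}$ modulo a prime not dividing $a$ is the multiplicative order of $a$.

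In 1988 Erdős asked whether these orders determine a positive integer $a$. This is the *support problem*. Corrales-Rodrigáñez and Schoof [6] solved it by showing that if every prime factor of $a^n-1$ divides $b^n-1$, for each $n$, then $b$ is a power of $a$.

A geometric progression is an orbit of a map of degree one, and we ask the same question in higher degree. Given $f(t),g(t)\in K(t)$ and $x_0,y_0\in\mathbb P^1(K)$, we put
$$x_{n+1}=f(x_n),\qquad y_{n+1}=g(y_n).$$
We call $x_0$ *wandering* if the $x_n$ are distinct. The sizes $\rho_x(\mathfrak p)$ have been bounded from below by Silverman [19] and by Akbary and Ghioca [1]. How much do they say about $f$ and $x_0$?

There is one evident way for two such sequences to be comparable. Take $x_n=2^{2^n}$ and $y_n=x_n+1/x_n$, so that $f(t)=t^2$ and $g(t)=t^2-2$. Each congruence between two of the $x_n$ gives a congruence between the corresponding $y_n$. Thus $\rho_y\le\rho_x$ for every odd modulus. Modulo $7$ the sizes are $1$ and $2$. Our main result is that every example arises in this way.

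**Theorem 1.** *Suppose that $f(t),g(t)\in K(t)$ satisfy $2\le\deg g\le\deg f$, and that $x_0$ and $y_0$ are wandering. The following are equivalent.*

(a) *For all but finitely many primes $\mathfrak p$ of $K$ we have $\rho_y(\mathfrak p^j)\le\rho_x(\mathfrak p^j)$ for every $j\ge1$.*

(b) *There is $\sigma(t)\in K(t)$ with $\sigma\circ f=g\circ\sigma$ and $\sigma(x_0)=y_0$.*

Some condition on the degrees is needed, since the sequence $y_n=x_{2n}$ satisfies (a). When the sizes are equal, no such condition is needed.

**Corollary 1.** *Suppose that $f$ and $g$ have degree at least $2$, and that $x_0$ and $y_0$ are wandering. If the two sequences have the same size modulo each power of all but finitely many primes, then there is $\sigma\in\mathrm{PGL}_2(K)$ with $g=\sigma\circ f\circ\sigma^{-1}$ and $y_0=\sigma(x_0)$.*

Erdős's question involves only prime moduli. We cannot treat these unconditionally, because we cannot exclude that the differences $x_n-x_m$ consist almost entirely of very high prime powers. The following hypothesis is enough. Here $h$ is the absolute logarithmic height.

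**The Weak $abc$-Hypothesis for $K$.** *There are constants $0<\theta\le1$ and $C$ such that every $u\in K\smallsetminus\{0,1\}$ satisfies*
$$\frac1{[K:\mathbb Q]}\sum_{\mathfrak p:\ u\equiv0,1\text{ or }\infty\ (\mathrm{mod}\ \mathfrak p)}\log N\mathfrak p\ \ge\ \theta h(u)-C.$$

The $abc$-conjecture predicts this for every $\theta<1$. Over $\mathbb Q$ it follows from Vojta's conjecture [20], of which a proof has recently been announced [13]. We have not examined that manuscript, so we keep the hypothesis explicit.

**Theorem 2.** *If the weak $abc$-hypothesis holds for $K$, then Theorem 1 and Corollary 1 remain true with prime moduli in place of prime powers.*

Both theorems follow from two propositions. Write $\Phi=(f,g)$ for the product map on $\mathbb P^1\times\mathbb P^1$. We say that the two sequences are *linked* if there are integers $n_0\ge0$ and $s\ge1$, and a geometrically irreducible curve $\Gamma$ over $K$, such that
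$$\Phi^s(\Gamma)=\Gamma\qquad\text{and}\qquad(x_n,y_n)\in\Gamma\quad\text{for }n=n_0,\ n_0+s,\ n_0+2s,\dots$$

**Proposition 1.** *Let $f,g,x_0,y_0$ be as in Theorem 1, and let $c\ge0$ be an integer. Suppose that, for all but finitely many $\mathfrak p$, either*

(i) *$\rho_y(\mathfrak p^j)\le\rho_x(\mathfrak p^j)+c$ for every $j\ge1$; or*

(ii) *$\rho_y(\mathfrak p)\le\rho_x(\mathfrak p)+c$, and the weak $abc$-hypothesis holds for $K$.*

*Then $\deg g=\deg f$ and the sequences are linked.*

In particular, suppose that $\deg f=\deg g$ and that the points $(x_n,y_n)$ are Zariski dense. Then $\rho_x-\rho_y$ is unbounded both above and below on prime powers.

**Proposition 2.** *Let $f,g,x_0,y_0$ be as in Theorem 1. If the sequences are linked, and $\rho_y(\mathfrak p)\le\rho_x(\mathfrak p)$ for all but finitely many $\mathfrak p$, then* (b) *holds.*

We know of no earlier result of this kind for general maps, but there are several close relatives. Bridy and Garton [4] distinguish certain polynomials by their entire functional graphs modulo primes. Penkov and Stoll [15] ask whether an orbit of $t^2-1$ is determined by the set of its prime divisors. That question is not answered here.

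In the multiplicative setting, divisibility between $a^n-1$ and $b^n-1$ is controlled by the gcd bound of Bugeaud, Corvaja and Zannier [5]. Huang [9] obtained a dynamical gcd bound assuming Vojta's conjecture. Peng and Tucker [14] use the $abc$ and Vojta conjectures to compare trees of preimages. Matsuzawa [11] has an unconditional gcd bound, but it requires a strict inequality between growth rates, and for $\Phi$ with $\deg f=\deg g$ this becomes an equality. These bounds also concern a fixed target, whereas our hypothesis does not say which earlier term $y_n$ is congruent to.

We illustrate the proof of Proposition 1 with monic quadratics over $\mathbb Z$. If a prime power divides $x_N-x_a$ with $a<N$, then it divides $y_N-y_b$ for some unknown $b<N$. So $(x_N,y_N)$ is congruent to points of an $N\times N$ grid modulo prime powers whose product is about $|x_N|^N$. A curve through the grid has degree about $N$, so a single value of $N$ gives no information.

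Now take $J$ nearby values of $N$ and pull the grids back to one point $(x_n,y_n)$. After suitable weighting, the total modulus is proportional to $J$ on a logarithmic scale. The degree of a curve through all the grids is only proportional to $\sqrt J$. For large $J$ the curve must therefore contain $(x_n,y_n)$. Forcing an auxiliary polynomial to vanish by congruences is a familiar device; see for instance Perelli and Zannier [16].

Proposition 2 rests on a different observation. Let $g(t)=t^2-2$, so that $0\mapsto-2\mapsto2\mapsto2$. If an odd prime $p$ divides $y_n$, then $0$ is not periodic modulo $p$, and so $\rho_y(p)$ is exactly $n+3$. Thus a point that is preperiodic but not periodic supplies primes at which the size is known. This idea comes from the work of Faber and Granville [7] and of Ingram and Silverman [10] on primitive prime factors; see also [2]. We apply it on the curve $\Gamma$.

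Section 2 fixes notation. In §3 we construct the large moduli, and in §4 and §5 we use them to prove Proposition 1. In §6 we study the preperiodic points of $\Gamma$, and in §7 we deduce Proposition 2 and the theorems. Appendix A collects the standard facts that we need about heights and periodic points.

## 2. Notation

Put $d=\deg f$. Let $S$ be a finite set of places of $K$ containing the archimedean places and the primes excluded in our hypotheses. We enlarge $S$ so that two further conditions hold. First, the ring $R$ of $S$-integers is a principal ideal domain. Second, each of $f$ and $g$ is given by a pair of binary forms over $R$ with unit resultant. We denote these pairs by $f$ and $g$ as well.

Points of $\mathbb P^1(K)$ are written as coprime pairs $a=(a',a'')\in R^2$. We choose the pairs for our sequences so that $x_{n+1}=f(x_n)$ and $y_{n+1}=g(y_n)$ hold exactly. Put
$$[a,b]=a'b''-a''b'.$$
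Then $a\equiv b\pmod{\mathfrak n}$ if and only if $\mathfrak n$ divides $[a,b]$. In that case the two pairs are proportional modulo $\mathfrak n$, and $f(a)\equiv f(b)$. It follows that, for $\mathfrak p\notin S$,
$$\rho_x(\mathfrak p^j)\le N\iff\mathfrak p^j\text{ divides }[x_N,x_a]\text{ for some }0\le a<N.\tag{2.1}$$
We shall also use the identity
$$[b,b']\,a+[b',a]\,b+[a,b]\,b'=0.\tag{2.2}$$
It shows that $\gcd([a,b],[a,b'])$ divides $[b,b']$.

The *weight* of a nonzero ideal $\mathfrak a$ of $R$ is $\|\mathfrak a\|=(\log N\mathfrak a)/[K:\mathbb Q]$. The weight of a nonzero element is the weight of the ideal that it generates. We normalize the absolute values so that
$$\|u\|=\sum_{v\in S}\log|u|_v\qquad\text{and}\qquad h(a)=\sum_{v\in S}\log|a|_v,$$
where $|a|_v=\max(|a'|_v,|a''|_v)$. For $a\ne b$ we then have
$$\|[a,b]\|\le h(a)+h(b)+\log2.\tag{2.3}$$
Comparing exponents one prime at a time gives
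$$\|\operatorname{lcm}(\mathfrak a_1,\dots,\mathfrak a_r)\|\ \ge\ \sum_i\|\mathfrak a_i\|-\sum_{i<j}\|\gcd(\mathfrak a_i,\mathfrak a_j)\|.\tag{2.4}$$

The height $h(U)$ of a nonzero form is the projective height of its coefficient vector. A form over $R$ is *primitive* if its coefficients generate the unit ideal. Curves in $\mathbb P^1\times\mathbb P^1$ are defined by bihomogeneous forms $U(X,Y)$, where each of $X$ and $Y$ is a pair of variables.

Let $h_n$ be the canonical height of $x_n$. Since $x_0$ is wandering,
$$h_n=d^nh_0>0\qquad\text{and}\qquad h(x_n)=h_n+O(1).$$
The analogous statements hold for $y_n$; see [18, §3.4]. Finally, $O_f(\alpha)$ denotes the forward orbit of $\alpha$ under $f$, including $\alpha$ itself.

## 3. Large moduli for which both orbits are short

Throughout §§3–5 we assume the hypotheses of Proposition 1. Put $w_n=y_{n+c}$ for $n\ge-c$. In case (i) we take $\theta=1$, and in case (ii) we take $\theta$ from the $abc$-hypothesis.

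We now fix some constants. Choose $L\ge1$ so that $q:=d^L\ge6/\theta$, and put $\kappa=\theta/7$. Since $\deg g\le d$, there is a constant $C_0\ge1$ with
$$h(x_n)+h(w_n)\le C_0h_n,\qquad\|[w_n,w_b]\|\le C_0h_n\qquad(n\ge0,\ -c\le b<n).$$
Put $\varepsilon=\kappa/(8C_0)$, and fix a perfect square $J$ with $\sqrt J>4C_0/\kappa$.

The only remaining parameter is a sufficiently large integer $m$. All constants below are independent of $m$. We call a quantity *negligible* if it is $O(m^Cd^m)$ for some constant $C$. An ideal is negligible if its weight is, and a form is negligible if its height is. The index $N$ will always satisfy
$$(1+\varepsilon)m\le N\le(1+4\varepsilon)m,\tag{3.1}$$
so that negligible quantities are $o(h_N)$.

Choose $a_0\ge L$ so that $x_{a-L}$ is not a critical point of $f^L$ for any $a\ge a_0$. For $a_0\le a<m$, define the form $G_a$ by
$$[f^L(X),x_a]=[X,x_{a-L}]\,G_a(X).$$
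By Gauss's lemma, $G_a$ is a primitive form over $R$. It has degree $q-1$ and is negligible. Its zeros are the points of $f^{-L}(x_a)$ other than $x_{a-L}$. Put
$$u_{N,a}=G_a(x_{N-L})=\frac{[x_N,x_a]}{[x_{N-L},x_{a-L}]}\in R.$$
In case (i), let $\mathfrak a_N$ be the least common multiple of the $u_{N,a}$ for $a_0\le a<m$. In case (ii), let $\mathfrak a_N$ be the radical of this least common multiple.

**Lemma 1.** *We have $\|\mathfrak a_N\|\ge\kappa mh_N$.*

*Proof.* For $a\ne a'$ the gcd of $u_{N,a}$ and $u_{N,a'}$ divides $[x_a,x_{a'}]$, so it is negligible. Also (2.3) gives
$$\|[x_{N-L},x_{a-L}]\|\le h_N/q+o(h_N).\tag{3.2}$$

Suppose that we are in case (i). For $v\in S$ and $a\ne b$ put
$$\lambda_v(a,b)=-\log\frac{|[a,b]|_v}{|a|_v|b|_v}.$$
Then $\lambda_v\ge-O(1)$ and
$$\|[a,b]\|=h(a)+h(b)-\sum_{v\in S}\lambda_v(a,b).$$
In particular $\lambda_v(a,b)\le h(a)+h(b)+O(1)$. By (2.2),
$$\min\{\lambda_v(x_N,x_a),\lambda_v(x_N,x_{a'})\}\le\lambda_v(x_a,x_{a'})+O(1),$$
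and the right side is negligible. So for each $v\in S$ the quantity $\lambda_v(x_N,x_a)$ is negligible for all $a<m$ with at most one exception.

Hence $\|[x_N,x_a]\|\ge(1-o(1))h_N$ for all but $|S|$ values of $a$. For these values (3.2) gives $\|u_{N,a}\|\ge(5/6-o(1))h_N$. The lemma now follows from (2.4).

Suppose next that we are in case (ii). Take three distinct indices $a,a',a''$ in $[a_0,m)$, and consider the cross-ratio
$$u=-\frac{[x_N,x_a][x_{a'},x_{a''}]}{[x_N,x_{a''}][x_a,x_{a'}]},\qquad1-u=-\frac{[x_N,x_{a'}][x_{a''},x_a]}{[x_N,x_{a''}][x_a,x_{a'}]}.$$
The point $x_N$ is the image of $u$ under a fractional linear transformation of negligible height. So $h(u)\ge(1-o(1))h_N$.

A prime outside $S$ at which $u\equiv0$, $1$ or $\infty$ divides one of the six brackets. The three brackets not involving $x_N$ are negligible. Using the $abc$-hypothesis and (3.2), we find that the radical of $u_{N,a}u_{N,a'}u_{N,a''}$ has weight at least
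$$(\theta-3/q-o(1))h_N\ \ge\ (\theta/2-o(1))h_N.$$
Now apply (2.4) to the radicals belonging to $m/3-O(1)$ disjoint triples. $\square$

Moduli belonging to nearby values of $N$ have very little in common. This is the reason for dividing by $[x_{N-L},x_{a-L}]$ above.

**Lemma 2.** *If $L\le N'-N\le JL$, then $\gcd(\mathfrak a_N,\mathfrak a_{N'})$ is negligible.*

*Proof.* There are at most $m^2$ pairs $(a,a')$, so it suffices to show that each $\mathfrak n=\gcd(u_{N,a},u_{N',a'})$ is negligible.

We have $x_N\equiv x_a\pmod{\mathfrak n}$. Therefore $x_{N'-L}\equiv x_{a''}\pmod{\mathfrak n}$, where $a''=a+N'-L-N$. Since $\mathfrak n$ divides $G_{a'}(x_{N'-L})$, it divides $G_{a'}(x_{a''})$.

This last number is not zero. Otherwise $f^L(x_{a''})=x_{a'}$, which forces $a''=a'-L$, and $x_{a'-L}$ is not a zero of $G_{a'}$. Since $a''\le m+JL$, its weight is negligible by Lemma A.1(1). $\square$

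We now bring in the second sequence.

**Lemma 3.** *We have $\deg g=d$. Moreover $\mathfrak a_N$ has a divisor $\mathfrak b_N$ with $\|\mathfrak b_N\|\ge\frac12\kappa mh_N$ and with the following property. For each prime power $\mathfrak p^j$ exactly dividing $\mathfrak b_N$, there are $a\in[a_0,m)$ and $b\in[-c,m)$ such that $\mathfrak p^j$ divides both $u_{N,a}$ and $[w_N,w_b]$.*

*Proof.* Let $\mathfrak p^j$ exactly divide $\mathfrak a_N$, so that $j=1$ in case (ii). It divides some $u_{N,a}$, and hence $[x_N,x_a]$. By (2.1) we have $\rho_x(\mathfrak p^j)\le N$, and so $\rho_y(\mathfrak p^j)\le N+c$. Therefore $\mathfrak p^j$ divides $[w_N,w_b]$ for some $b$ with $-c\le b<N$.

It follows that $\|\mathfrak a_N\|\ll N(\deg g)^N$. By Lemma 1 this is impossible for large $m$ unless $\deg g=d$.

Let $\mathfrak b_N$ be the product of those $\mathfrak p^j$ for which we can take $b<m$. The product of the others divides $\prod_{m\le b<N}[w_N,w_b]$, whose weight is at most $4\varepsilon mC_0h_N=\frac12\kappa mh_N$. $\square$

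## 4. Orbits that lie on a curve, Part I

Let $I$ be the set of integers $n$ with $(1+2\varepsilon)m\le n\le(1+3\varepsilon)m$. For $n\in I$ and $0\le k\le J$, the index $N=n+kL$ satisfies (3.1).

**Lemma 4.** *There is a nonzero negligible form $Q(X,Y)$ over $K$ of bidegree $(D,D)$, with $D\ll m$, such that $Q(x_n,w_n)=0$ for every $n\in I$.*

*Proof.* For $1\le k\le J$ define
$$A_k(X)=\prod_{a_0\le a<m}G_a\big(f^{(k-1)L}(X)\big)^{q^{J-k}},\qquad B_k(Y)=\prod_{-c\le b<m}\big[g^{kL}(Y),w_b\big]^{q^{J-k}}.$$
These forms are primitive, because $f$ and $g$ have unit resultant. They are negligible by Lemma A.1, and their degrees are at most $M:=2mq^J$. By Lemma 3,
$$\mathfrak b_{n+kL}^{\,q^{J-k}}\ \text{ divides both }A_k(x_n)\text{ and }B_k(w_n)\qquad(n\in I).\tag{4.1}$$

Put $D=\sqrt J\,M$. We look for a form $Q$ of bidegree $(D,D)$ that lies in each of the ideals $(A_k,B_k)$.

Consider the linear functionals on binary forms of degree $D$ that kill the multiples of $A_k$. They form a space of dimension $\deg A_k$, and by Lemma A.1(4) this space has a basis of negligible height. The same is true for $B_k$. A form lies in $(A_k,B_k)$ precisely when it is killed by all tensor products of two such functionals, one for $A_k$ and one for $B_k$.

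Altogether we have at most $JM^2$ linear equations of negligible height in $(D+1)^2>JM^2$ unknowns. By Lemma A.1(4) there is a nonzero negligible solution $Q$. We scale it to be a primitive form over $R$.

Next, $Q$ lies in $(A_k,B_k)$ over $R$, and not merely over $K$. Indeed, by Gauss's lemma, the forms of degree $D$ over $R$ modulo the multiples of $A_k$ make up a torsion-free, and hence free, $R$-module. The same holds for $B_k$. The tensor product of these two modules is free, and the image of $Q$ in it is torsion. So that image is zero.

Fix $n\in I$ and suppose that $Q(x_n,w_n)\ne0$. By (4.1) this number is divisible by each $\mathfrak b_{n+kL}^{\,q^{J-k}}$. By Lemma 2, the pairwise gcds of these ideals are negligible. Since $h_{n+kL}=q^kh_n$, Lemma 3 and (2.4) give
$$\|Q(x_n,w_n)\|\ \ge\ \sum_{k=1}^Jq^{J-k}\cdot\tfrac12\kappa mq^kh_n-o(h_n)\ =\ \tfrac14\kappa\sqrt J\,Dh_n-o(h_n).$$
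On the other hand, Lemma A.1(1) gives
$$\|Q(x_n,w_n)\|\le C_0Dh_n+o(h_n).$$
These inequalities contradict our choice of $J$. $\square$

## 5. Orbits that lie on a curve, Part II

The curve $Q=0$ depends on $m$. To extract an invariant curve from it, we use the fact that two curves of small height cannot meet at a point of large height unless they share a component.

**Lemma 5.** *There is a constant $C_1$ with the following property. Let $U(X,Y)$ be irreducible over $K$, of degree at most $\delta$ in each of $X$ and $Y$. Suppose that $U$ vanishes at $(x_a,w_b)$ and at $(x_{a+s},w_{b+s})$, where $s\ge1$, and that*
$$h(x_a)>C_1\delta d^s\big(h(U)+\delta d^s\big).\tag{5.1}$$
*Then the sequences $\{x_n\}$ and $\{y_n\}$ are linked.*

*Proof.* The form $U$ must involve $Y$. Otherwise $x_a$ would be a zero of a binary form of height $h(U)$, and Lemma A.1(2) would contradict (5.1).

Let $V=U(f^s(X),g^s(Y))$. This form has degree at most $\delta d^s$ in each of $X$ and $Y$, and $h(V)\le h(U)+O(\delta d^s)$. Both $U$ and $V$ vanish at $(x_a,w_b)$.

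Suppose that $U$ does not divide $V$. Then their resultant with respect to $Y$ is a nonzero form in $X$ that vanishes at $x_a$. Its degree is at most $2\delta^2d^s$. Expanding the Sylvester determinant shows that its height is $O(\delta d^s(h(U)+\delta d^s))$. By Lemma A.1(2) this contradicts (5.1), provided that $C_1$ is large enough.

So $U$ divides $V$, and hence $U(x_{a+js},w_{b+js})=0$ for all $j\ge0$. The curve $U=0$ is irreducible over $K$ and has infinitely many $K$-rational points, so it is geometrically irreducible.

Put $n_0=\max(a,b+c)$, and let $\Gamma$ be the image of this curve under $(f^{n_0-a},g^{n_0-b-c})$. Then $\Gamma$ contains all the points $(x_{n_0+js},y_{n_0+js})$. These points are Zariski dense in $\Gamma$, so $\Phi^s(\Gamma)=\Gamma$. $\square$

*Proof of Proposition 1.* We saw in Lemma 3 that $\deg g=d$. For each $n\in I$, choose an irreducible factor $U_n$ of $Q$ that vanishes at $(x_n,w_n)$. These factors are negligible by Lemma A.1(2).

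Suppose first that $U_n$ and $U_{n+s}$ are proportional for some $n$ and $n+s$ in $I$, with $s\ge1$. Then $s\le\varepsilon m$. Taking $\delta=D$, the right side of (5.1) is $O(m^Cd^{(1+\varepsilon)m})$, whereas $h(x_n)\gg d^{(1+2\varepsilon)m}$. So Lemma 5 applies.

We may therefore assume that no two of the $U_n$ are proportional. There are $\gg m$ of them, and the sum of their degrees is $\ll m$. Hence one of them, say $U=U_N$, has degree at most $\delta$ in each of $X$ and $Y$, where $\delta$ is a constant. We take $U$ to be primitive. It involves both $X$ and $Y$, since neither $h(x_N)$ nor $h(w_N)$ is negligible.

We show next that the curve $U=0$ contains many points of the grid. Put
$$Z=\{(a,b):\ 0\le a<m,\ -c\le b<m,\ U(x_a,w_b)=0\}.$$
Let $\mathfrak p^j$ exactly divide $\mathfrak b_N$, and let $a$ and $b$ be as in Lemma 3. Then $(x_a,w_b)\equiv(x_N,w_N)\pmod{\mathfrak p^j}$, so $\mathfrak p^j$ divides $U(x_a,w_b)$ as well as $[x_N,x_a]$. Therefore $\mathfrak b_N$ divides
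$$\prod_{(a,b)\notin Z}U(x_a,w_b)\ \prod_{(a,b)\in Z}[x_N,x_a],$$
where $a$ and $b$ run over the ranges in the definition of $Z$. The first product is negligible, and each factor of the second has weight at most $2h_N$. By Lemma 3 we obtain
$$|Z|\ge\kappa m/5.$$
Each value of $a$, and each value of $b$, occurs in at most $\delta$ pairs of $Z$.

Order the pairs of $Z$ by the value of $\max(a,b)$. Let $T$ be the largest such value among the first $2\delta^2+1$ pairs. By Bézout's theorem, $U$ is the only form of its bidegree, up to a scalar, that vanishes at the corresponding points. So Lemma A.1(4) gives
$$h(U)\ll d^T.$$

For $(a,b)\in Z$, the point $w_b$ is a zero of the nonzero form $U(x_a,Y)$, and $x_a$ is a zero of the nonzero form $U(X,w_b)$. By Lemma A.1(1) and (2),
$$d^{\max(a,b)}\ll d^T+d^{\min(a,b)}.$$
Thus there is an integer constant $C_2$ such that $|a-b|\le C_2$ whenever $(a,b)\in Z$ and $\max(a,b)\ge T+C_2$.

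Let $E\ge C_2$ be an integer constant, to be chosen in a moment. At most $2\delta^2+2\delta E$ pairs of $Z$ have $\max(a,b)<T+E$. So for large $m$ at least $\kappa m/6$ pairs have $\max(a,b)\ge T+E$. These pairs have at most $2C_2+1$ different values of $a-b$.

By the pigeonhole principle, two of them have the form $(a,b)$ and $(a+s,b+s)$ with
$$1\le s\le12(2C_2+1)/\kappa.$$
This bound does not depend on $E$. The right side of (5.1) is therefore $O(d^T)$, with an implied constant independent of $E$. On the other hand $a\ge T+E-C_2$. So (5.1) holds if $E$ is large enough, and Lemma 5 completes the proof. $\square$

## 6. Preperiodic points on an invariant curve

In this section and the next we assume the hypotheses of Proposition 2, and we let $\Gamma$, $n_0$ and $s$ be as in the definition of linked sequences. Since both starting points are wandering, the two projections of $\Gamma$ are nonconstant. Let $\delta_1$ and $\delta_2$ be their degrees. Points of $\Gamma$ are taken over $\overline K$.

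We need the following classical result [3, §7.3].

**Siegel's Theorem.** *A geometrically irreducible affine curve over a number field, with at least three points at infinity, has only finitely many $S$-integral points, for any finite set of places $S$.*

**Lemma 6.** *Suppose that $(\alpha,\beta)\in\Gamma$, that $\alpha$ is preperiodic for $f$, and that $\beta$ is preperiodic but not periodic for $g$. Then $|O_g(\beta)|\le|O_f(\alpha)|$.*

*Proof.* Put $P_0=(\alpha,\beta)$. Choose $P_1,P_2\in\Gamma$ with $\Phi^s(P_1)=P_0$ and $\Phi^s(P_2)=P_1$. The three points are distinct, because $\beta$ is not periodic. Let $K'$ be a number field containing $K$ over which they are defined.

Apply Siegel's theorem to $\Gamma\smallsetminus\{P_0,P_1,P_2\}$. It shows that there are infinitely many primes $\mathfrak P$ of $K'$ for which some $(x_n,y_n)$ is congruent to one of the $P_i$ modulo $\mathfrak P$. Replacing $n$ by $n+is$, we may assume that
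$$(x_n,y_n)\equiv(\alpha,\beta)\pmod{\mathfrak P}.$$
Choose such a $\mathfrak P$, lying over a prime $\mathfrak p\notin S$, modulo which the points of $O_g(\beta)$ remain distinct.

Clearly $\rho_x(\mathfrak p)\le n+|O_f(\alpha)|$. Since $\beta$ is not periodic modulo $\mathfrak P$, none of $y_0,\dots,y_n$ is periodic modulo $\mathfrak P$. So each of these classes occurs only once in the reduced sequence, and
$$\rho_y(\mathfrak p)=n+|O_g(\beta)|.$$
The lemma follows from $\rho_y(\mathfrak p)\le\rho_x(\mathfrak p)$. $\square$

**Lemma 7.** *Let $\ell$ be a sufficiently large prime. If $(\alpha,\beta)\in\Gamma$ and $\alpha$ has exact period $\ell$, then $\beta$ has exact period $\ell$.*

*Proof.* The map $\Phi^{s\ell}$ sends the finite fiber of $\Gamma$ over $\alpha$ into itself. Hence $\beta$ is preperiodic. Let $\Delta$ be the length of the cycle that it enters.

We first show that $\ell$ divides $\Delta$. Let $P^*=(\alpha^*,\beta^*)$ be a periodic point in the $\Phi^s$-orbit of $(\alpha,\beta)$. The map $\Phi^{s\Delta}$ sends the fiber of $\Gamma$ over $\beta^*$ into itself, and this fiber has at most $\delta_2$ points. So $\Phi^{s\Delta j}(P^*)=P^*$ for some $1\le j\le\delta_2$. Therefore $\ell$ divides $s\Delta j$. If $\ell>s\delta_2$, then $\ell$ divides $\Delta$.

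If $\beta$ were not periodic, we would have $|O_g(\beta)|\ge\Delta+1>\ell=|O_f(\alpha)|$, contrary to Lemma 6. So $\beta$ is periodic.

Fix $i$ with $d^{si}>\delta_2$. The map $\Phi^{si}:\Gamma\to\Gamma$ has degree $d^{si}$, as one sees from the first projection. So all but finitely many points of $\Gamma$ have $d^{si}$ distinct preimages on $\Gamma$. For large $\ell$, the point $(\alpha,\beta)$ is not one of the exceptions.

Only one point of $g^{-si}(\beta)$ is periodic, and at most $\delta_2$ points of $\Gamma$ have it as their second coordinate. Hence $(\alpha,\beta)$ has a preimage $(\alpha',\beta')\in\Gamma$ for which $\beta'$ is not periodic. Lemma 6 now gives
$$\Delta+1\le|O_g(\beta')|\le|O_f(\alpha')|\le si+\ell.$$
For $\ell\ge si$ this shows that $\Delta<2\ell$, and so $\Delta=\ell$. $\square$

## 7. From an invariant curve to a semiconjugacy

To deal with the first few terms of the sequences, we use the following form of [17, Theorem 2.2]. It is obtained by moving $b$ to $\infty$.

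**Silverman's Theorem.** *Suppose that $f(t)\in K(t)$ has degree at least $2$, that $x_0$ is wandering, and that $b\in\mathbb P^1(K)$ is not periodic. Let $S'$ be a finite set of primes. Then for all sufficiently large $n$ there is a prime $\mathfrak p\notin S'$ with $x_n\equiv b\pmod{\mathfrak p}$.*

*Proof of Proposition 2.* Let $\ell$ be a large prime with $\ell\equiv1\pmod s$. By Lemma A.2(1), the map $f$ has $d^\ell-d$ points of exact period $\ell$. Since $\ell$ is large, there are $\delta_1$ distinct points of $\Gamma$ above each of them. By Lemma 7, all of these points are fixed by $\Phi^\ell$.

They therefore lie on $\Phi^\ell(\Gamma)=\Phi(\Gamma)$. Letting $\ell$ vary, we see that $\Gamma\cap\Phi(\Gamma)$ is infinite. Hence $\Phi(\Gamma)=\Gamma$.

Now $\Phi$ restricts to a self-map of $\Gamma$ of degree $d$. So Lemma A.2(2) gives
$$\delta_1(d^\ell-d)\le d^\ell+2d^{\ell/2}+O(1),$$
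and thus $\delta_1=1$. Hence $\Gamma$ is the graph of some $\sigma(t)\in K(t)$. Its invariance says that $\sigma\circ f=g\circ\sigma$, and we have $y_n=\sigma(x_n)$ for all $n\ge n_0$.

Put $z_n=\sigma(x_n)$. It remains to show that $z_0=y_0$. Suppose not, and let $r$ be the largest index with $z_r\ne y_r$. Enlarge $S$ so that, for every $\mathfrak p\notin S$, the map $\sigma$ has good reduction and $z_r$ is congruent to neither $y_r$ nor $z_{r+1}$.

By Silverman's theorem there are a prime number $\ell$ and a prime $\mathfrak p\notin S$ with $x_{r+\ell}\equiv x_r\pmod{\mathfrak p}$. Thus
$$\rho_x(\mathfrak p)\le r+\ell.$$
Modulo $\mathfrak p$, the point $z_r$ is periodic with period dividing $\ell$. It is not fixed, so its period is exactly $\ell$.

The points $y_r$ and $z_r$ are distinct modulo $\mathfrak p$ and have the same image. Since $g$ is injective on periodic points, $y_r$ is not periodic modulo $\mathfrak p$. It follows that
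$$\rho_y(\mathfrak p)=r+1+\ell>\rho_x(\mathfrak p),$$
contrary to our hypothesis. $\square$

*Proof of Theorems 1 and 2 and of Corollary 1.* Suppose that (b) holds and that $\sigma$ has good reduction at $\mathfrak p$. Then $x_n\equiv x_m\pmod{\mathfrak p^j}$ implies $y_n\equiv y_m\pmod{\mathfrak p^j}$, which gives (a).

Conversely, suppose that (a) holds, or that it holds for $j=1$ and $K$ satisfies the weak $abc$-hypothesis. Proposition 1, with $c=0$, shows that $\deg g=\deg f$ and that the sequences are linked. Proposition 2 then gives (b).

For the corollary we may assume that $\deg g\le\deg f$. Then the degrees are equal, so we may also exchange the roles of the two sequences. We obtain $\sigma,\tau\in K(t)$ with $y_n=\sigma(x_n)$ and $x_n=\tau(y_n)$ for all $n$, and with $\sigma\circ f=g\circ\sigma$. The map $\tau\circ\sigma$ has infinitely many fixed points, so it is the identity. Hence $\sigma$ has degree one. $\square$

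*Remark 1.* These results include the literal analogue of Erdős's formulation. Suppose that $\deg g\le\deg f$, and that $[x_n,x_m]$ divides $[y_n,y_m]$ in $R$ for all $n>m\ge0$. Then (a) holds by (2.1), and therefore so does (b). Under the weak $abc$-hypothesis it is enough that every prime factor of $[x_n,x_m]$ divides $[y_n,y_m]$.

*Remark 2.* The $abc$-hypothesis enters only in Lemma 1, where it plays the same role as in the work of Gratton, Nguyen and Tucker [8]. Theorem 2 would become unconditional if one could prove the lower bound of that lemma for the radical, with any $\kappa>0$.

*Remark 3.* If $\deg g>\deg f$, then (a) holds whenever $y_n=\sigma(x_{kn})$ for some $k\ge2$. We do not know whether there are other examples. Our method does not apply, because the moduli $\mathfrak a_N$ are then too small compared with $y_N$.

## A. Appendix on heights and periodic points

The facts below are standard, and we indicate their proofs briefly.

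**Lemma A.1.** *Let $U(X,Y)$ be a nonzero form over $K$ of bidegree $(\delta,\delta')$, and let $a,b\in\mathbb P^1(K)$.*

(1) *If $U$ is primitive and $U(a,b)\ne0$, then*
$$\|U(a,b)\|\le h(U)+\delta h(a)+\delta'h(b)+\log\big((\delta+1)(\delta'+1)\big).$$
*If $U(a,Y)\ne0$, then its height is at most $h(U)+\delta h(a)+\log(\delta+1)$.*

(2) *If $U=U_1\cdots U_r$, then $h(U)=\sum h(U_i)+O(\delta+\delta')$. In particular, a $K$-rational zero of a nonzero binary form $V$ has height at most $h(V)+O(\deg V)$.*

(3) *For $i\ge0$, the form $U(f^i(X),g^i(Y))$ has height at most $h(U)+O((\delta+\delta')d^i)$. The implied constant depends only on $f$ and $g$.*

(4) *If a matrix over $K$ has $r$ columns, and each nonzero row has height at most $H$, then its kernel has a basis of vectors of height at most $r(H+\log r)$.*

*Proof.* Part (1) is the triangle inequality, summed over the places. Part (2) is Gelfond's inequality [3, §1.6].

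For (3), use the sum of the absolute values of the coefficients as a norm at archimedean places, and their maximum at the other places. By induction, the forms defining $f^i$ and $g^i$ have $v$-norm at most $C_v^{d^i}$, where $C_v=1$ for all but finitely many $v$. These norms are submultiplicative, and the bound follows.

For (4), select a maximal set of independent rows. By Cramer's rule the kernel has a basis whose entries are, up to sign, maximal minors of these rows. $\square$

**Lemma A.2.** *We work over an algebraically closed field of characteristic zero.*

(1) *A rational function $f$ of degree $d\ge2$ has exactly $d^\ell-d$ points of exact period $\ell$, for all sufficiently large primes $\ell$.*

(2) *If $\Psi$ is a self-map of degree $d\ge2$ of an irreducible projective curve, then $\Psi^\ell$ has at most $d^\ell+2d^{\ell/2}+O(1)$ fixed points.*

*Proof.* (1) Counted with multiplicity, $f^\ell$ has $d^\ell+1$ fixed points and $f$ has $d+1$. Only finitely many cycles of $f$ have a root of unity as their multiplier [12, §10]. So for large primes $\ell$, every multiple fixed point of $f^\ell$ is a fixed point of $f$ with multiplier $1$. Such a point has the same multiplicity for $f^\ell$ as for $f$, and the count follows.

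(2) There are only finitely many singular points, so we may pass to the normalization. It has genus $0$ or $1$ by the Riemann–Hurwitz formula. In genus $0$ there are at most $d^\ell+1$ fixed points. In genus $1$ the map $\Psi^\ell$ is a translate of an isogeny $\psi$ of degree $d^\ell$, and it has $\deg(\psi-1)\le(d^{\ell/2}+1)^2$ fixed points. $\square$

## References

[1] A. Akbary and D. Ghioca, *Periods of orbits modulo primes*, J. Number Theory 129 (2009), 2831–2842.

[2] R. Benedetto, D. Ghioca, B. Hutz, P. Kurlberg, T. Scanlon and T. Tucker, *Periods of rational maps modulo primes*, Math. Ann. 355 (2013), 637–660.

[3] E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.

[4] A. Bridy and D. Garton, *Dynamically distinguishing polynomials*, arXiv:1609.09186.

[5] Y. Bugeaud, P. Corvaja and U. Zannier, *An upper bound for the G.C.D. of $a^n-1$ and $b^n-1$*, Math. Z. 243 (2003), 79–84.

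[6] C. Corrales-Rodrigáñez and R. Schoof, *The support problem and its elliptic analogue*, J. Number Theory 64 (1997), 276–290.

[7] X. Faber and A. Granville, *Prime factors of dynamical sequences*, J. Reine Angew. Math. 661 (2011), 189–214.

[8] C. Gratton, K. Nguyen and T. Tucker, *ABC implies primitive prime divisors in arithmetic dynamics*, Bull. London Math. Soc. 45 (2013), 1194–1208.

[9] K. Huang, *Generalized greatest common divisors for orbits under rational functions*, Monatsh. Math. 191 (2020), 103–123.

[10] P. Ingram and J. H. Silverman, *Primitive divisors in arithmetic dynamics*, Math. Proc. Cambridge Philos. Soc. 146 (2009), 289–302.

[11] Y. Matsuzawa, *Growth of generalized greatest common divisors along orbits of self-rational maps on projective varieties*, preprint, 2025.

[12] J. Milnor, *Dynamics in One Complex Variable*, 3rd ed., Princeton University Press, 2006.

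[13] OpenAI, *Vojta's conjecture and strong Bombieri–Lang*, preprint, December 2026.

[14] W. Peng and T. Tucker, *Towards a theory of isogeny for arboreal representations*, arXiv:2612.43359.

[15] I. Penkov and M. Stoll, *Prime numbers and dynamics of the polynomial $x^2-1$*, arXiv:2502.11929.

[16] A. Perelli and U. Zannier, *On recurrent mod $p$ sequences*, J. Reine Angew. Math. 348 (1984), 135–146.

[17] J. H. Silverman, *Integer points, Diophantine approximation, and iteration of rational maps*, Duke Math. J. 71 (1993), 793–829.

[18] J. H. Silverman, *The Arithmetic of Dynamical Systems*, Springer, 2007.

[19] J. H. Silverman, *Variation of periods modulo $p$ in arithmetic dynamics*, New York J. Math. 14 (2008), 601–616.

[20] P. Vojta, *On the ABC conjecture and Diophantine approximation by rational points*, Amer. J. Math. 122 (2000), 843–872.
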